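\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\makeatletter
\@namedef{subjclassname@2020}{\textup{2020} Mathematics Subject Classification}
\makeatother

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N_0}
\newcommand{\V}{\mathsf V}
\newcommand{\II}{\mathcal I}
\newcommand{\Mod}{\operatorname{Mod}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\begin{document}
\title[Syntactic semirings and min-plus subvarieties]
{Syntactic semirings and subvarieties of the min-plus variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16Y60, 08B05, 08B15}
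\keywords{additively idempotent semiring, min-plus algebra, syntactic
semiring, limit variety, finite basis problem.}

\begin{abstract}
Zhou and Gao settled the finite basis problem for several families of
subvarieties of the variety generated by $(\mathbb N_0,\min,+)$.
Among these they found an explicit limit variety and an interval of
cardinality continuum. We give a short, self-contained proof of their
entire main theorem. One elementary family of finite syntactic semirings
replaces their convex and punctured convex models, and one identity in
three variables replaces their profile compression. The proof also gives
an explicit identity basis for the limit variety.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}
An \emph{ai-semiring}, or additively idempotent semiring, is a
semilattice $(S,+)$ with an associative multiplication that distributes
over $+$. Its signature is $(+,\cdot)$, with no constants. We write
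$a\preceq b$ for $a+b=b$; both operations preserve this order.

A variety is \emph{finitely based} if it is the class of all models of
finitely many identities, and \emph{hereditarily finitely based} if the
same is true of each of its subvarieties. The minimal nonfinitely based
varieties are called \emph{limit varieties}. Explicit limit varieties of
ai-semirings were found by Ren, Jackson, Zhao and Lei \cite{RJZL}.
Tropical semirings are a natural place to look for more, since Aceto,
\'Esik and Ing\'olfsd\'ottir \cite{AEI} proved that they are nonfinitely
based. Shao, Ren and Gao \cite{SRG} identified a limit subvariety of the
max-plus variety, and Shao and Yue \cite{SY} showed that it is the only
one. Zhou and Gao \cite{ZG} then treated the min-plus variety
\[
 \mathcal V=\V(A),\qquad A=(\N,\min,+).
\]
Here $\V(S)$ is the variety generated by $S$, and $\Mod(\Sigma)$ will be
the variety defined by $\Sigma$. Our purpose is to simplify the proof of
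the main theorem of \cite{ZG}.

We recall the objects in that theorem. For $n\geq1$, the truncation $A_n$
is the quotient of $A$ that identifies all integers greater than $n$,
and $B_n$ is its subalgebra $A_n\setminus\{0\}$. Consider the identities
\begin{align*}
 G_1&:\quad xy^2=x^2y^2,\\
 G_2&:\quad z^2xy=z^2x^2y+z^2xy^2,\\
 R_k&:\quad x_1\cdots x_k=\textstyle\sum_{i=1}^k(x_1\cdots x_k)x_i,\\
 \alpha&:\quad x_1\cdots x_5\preceq x_1^2x_2^2x_3^2+x_1x_4^2x_5^2,\\
 \beta&:\quad x_1\cdots x_5\preceq x_1^2x_2^2x_3^2
   +(x_1x_2^2x_3^2+x_1^2x_2x_3^2+x_1^2x_2^2x_3)x_4^2x_5^2.
\end{align*}
An identity $x_1\cdots x_r\preceq P$ is \emph{safe} if $P$ is a sum of
monomials in $x_1,\ldots,x_r$ with exponents at most two, no variable is
squared in every summand, and some summand omits at least two variables.
Put
\begin{align*}
 \mathcal U_m&=\mathcal V\cap\Mod(x^m=x^{m+1}),&
 \mathcal G&=\mathcal U_2\cap\Mod(G_1),\\
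 \mathcal L_2&=\mathcal U_2\cap\Mod(G_2),&
 \mathcal L_3&=\mathcal L_2\cap\Mod(\alpha),\\
 \mathcal L_4&=\mathcal L_3\cap\Mod(\beta),&
 \mathcal W_*&=\mathcal L_2\cap\Mod(\text{safe identities}).
\end{align*}
Three more varieties, $\mathcal W_\infty$, $\mathcal Y$ and $\mathcal Z$,
are generated by cofinite reduced products of finite algebras attached to
directed cycles, cycles and complete graphs. They are defined in
Section~\ref{sec:products}.

\begin{theorem}[Main theorem; Zhou and Gao \cite{ZG}]\label{thm:main}
The following statements hold.
\begin{enumerate}
\item For a subvariety of $\mathcal V$, being proper, being locally
finite, and satisfying $x^m=x^{m+1}$ for some $m\geq1$ are equivalent.
\item If $S\in\mathcal V$ is finite, then $\V(S)$ is hereditarily finitely
based and has finitely many subvarieties. Each of the chains $\V(A_n)$
and $\V(B_n)$ has join $\mathcal V$, but no member of either chain
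contains the proper subvariety $\mathcal G$.
\item We have
$\mathcal L_4\subsetneq\mathcal L_3\subsetneq\mathcal L_2
\subsetneq\mathcal U_2\subsetneq\mathcal V$.
These varieties and all $\mathcal U_m$ with $m\geq2$ are nonfinitely
based. None of them is a limit variety, and neither is $\mathcal U_1$.
\item We have
$\mathcal Z\subsetneq\mathcal Y\subsetneq\mathcal W_\infty
\subsetneq\mathcal W_*\subseteq\mathcal L_4$.
The first three varieties are locally finite and nonfinitely based, and
their equational theories are decidable. The variety $\mathcal Z$ is a
limit variety, while $\mathcal Y$ and $\mathcal W_\infty$ are not.
Each limit subvariety of $\mathcal V$ is locally finite, is contained in
some $\mathcal U_m$ with $m\geq2$, and is not generated by finitely many
finite algebras.
\item The interval $[\mathcal W_\infty,\mathcal U_2]$ has $2^{\aleph_0}$
members, all nonfinitely based. Each of $\mathcal V$ and $\mathcal U_2$
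has exactly $2^{\aleph_0}$ subvarieties, and exactly $2^{\aleph_0}$
nonfinitely based ones.
\item The variety $\mathcal G$ has infinitely many subvarieties and
satisfies no $R_k$. It is nevertheless hereditarily finitely based, and
so contains no limit variety.
\end{enumerate}
\end{theorem}

The proof differs from that in \cite{ZG} in three main ways. First, we
need neither the convex description of the identities of $A$ nor the
capped and punctured convex algebras derived from \cite{AEI}. We turn a
failure in a finite model directly into a failure in $A$ by applying a
linear form (Lemma~\ref{lem:heavy}). For the directed cycle, which is the
hardest case in \cite{ZG}, the form is $(n,n-1,\ldots,1)$. Second, we
reduce inequalities before testing them, after which a model can fail in
only one way (Lemma~\ref{lem:blocks}). This one lemma serves for the
separations, the comparisons and the three decision procedures. Third,
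the identity $xyz\preceq x^2y+xy^2z^2$ of $\mathcal Z$ implies all the
identities that are handled in \cite{ZG} by profile compression.

Our models are syntactic semirings in the sense of Pol\'ak \cite{Polak};
Jiao and Yue \cite{JY} have also applied such semirings to tropical
varieties. Several ingredients come from \cite{ZG}: the particular
recognized sets, testing on single vectors, the cycle independence
argument, insertion and deletion of coordinates, restriction to the
variables of a monomial, and the normal forms and canonical identities in
Sections~\ref{sec:hereditary} and~\ref{sec:limit}. The cyclic identities
of $A$ go back to \cite{AEI}. The proof of Theorem~\ref{thm:proper} is
that of \cite{SY,ZG}, and the pigeonhole step in Theorem~\ref{thm:finite}
has a max-plus counterpart in \cite{SY}. Everything we use beyond basic
equational logic \cite{BS} is proved below.

Section~\ref{sec:models} contains the reductions and the finite models.
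Section~\ref{sec:hereditary} treats finite algebras and $\mathcal G$.
Section~\ref{sec:products} studies the three reduced products together,
and Section~\ref{sec:descents} separates the varieties above them.
Section~\ref{sec:limit} shows that $\mathcal Z$ is a limit variety, and
Section~\ref{sec:conclusion} assembles Theorem~\ref{thm:main}.

\section{Inequalities and finite syntactic models}\label{sec:models}

\subsection{Reduction of inequalities}
Let $\II$ be the variety of commutative ai-semirings satisfying
$xy\preceq x$. It contains $A$, and in it a monomial lies below each of
its divisors. Put $\II_m=\II\cap\Mod(x^m=x^{m+1})$. This variety is
finitely based. It is locally finite, because every term reduces to a sum
of distinct monomials with exponents at most $m$.

By an \emph{inequality} we mean an identity $q\preceq P$, where $q$ is a
monomial and $P$ is a nonempty finite sum of monomials. Within $\II$,
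each identity is equivalent to finitely many inequalities in the same
variables. We identify $P$ with its set of summands and write $p_x$ for
the exponent of $x$ in a monomial $p$. A \emph{weighting} $\lambda$ assigns
a nonnegative integer to each variable, and
$\lambda(p)=\sum_xp_x\lambda(x)$. Thus $q\preceq P$ fails in $A$ exactly
when some weighting \emph{refutes} it, meaning that
\[
 \lambda(p)>\lambda(q)\qquad\text{for all }p\in P.
\]
A refuting weighting can be taken positive: replace $\lambda(x)$ by
$N\lambda(x)+1$, where $N$ exceeds the degree of $q$.

\begin{theorem}\label{thm:proper}
Every proper subvariety of $\mathcal V$ lies in some $\mathcal U_m$.
Each $\mathcal U_m$ is locally finite, and $\mathcal V$ is not. Moreover,
$\mathcal V=\bigvee_n\V(A_n)=\bigvee_n\V(B_n)$.
\end{theorem}
\begin{proof}
A proper subvariety satisfies an inequality $q\preceq P$ refuted by a
positive weighting $\lambda$. Put $m=\lambda(q)$. Substituting
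$y^{\lambda(x)}$ for each variable $x$ gives $y^m\preceq y^{m+1}$, that
is, $y^m=y^{m+1}$. Next, $\mathcal U_m\subseteq\II_m$, whereas the integer
$1$ generates an infinite subalgebra of $A$. Finally, $B_n\subseteq
A_n\in\mathcal V$, and an inequality $q\preceq P$ refuted by a positive
$\lambda$ fails in $B_n$ for $n\geq\lambda(q)$.
\end{proof}

\begin{definition}
Let $P_q$ consist of the summands of $P$ all of whose variables occur in
$q$. The inequality $q\preceq P$ is \emph{tight} if $P=P_q$. A variable
$x$ is a \emph{pivot} if $q_x=1$ and $p_x\geq2$ for every $p\in P$.
A tight inequality without a pivot is \emph{reduced}.
\end{definition}

\begin{lemma}[Reduction]\label{lem:reduction}
\leavevmode
\begin{enumerate}
\item Every subvariety of $\II_m$ is defined within $\II_m$ by tight
inequalities, possibly together with $y^m\preceq x$.
\item Let $\mathcal W$ be $\mathcal V$, or a subvariety of $\II_2$ that
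fails $G_1$. If $q\preceq P$ holds in $\mathcal W$, then
$P_q\neq\varnothing$, and the stronger inequality $q\preceq P_q$ is
reduced and holds in $\mathcal W$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) In $q\preceq P$, substitute $q^m$ for each variable outside $q$.
Every summand outside $P_q$ becomes $q^m$, which lies below every member
of $P_q$. So if $P_q\neq\varnothing$, the inequality is equivalent to
$q\preceq P_q$. If $P_q=\varnothing$, we obtain the tight inequality
$q\preceq q^m$. In this case, substituting $y^m$ for the variables of $q$
and $x$ for the others also gives $y^m\preceq x$. Conversely, these two
inequalities give $q\preceq q^m\preceq P$.

(ii) Suppose first that $\mathcal W=\mathcal V$. If $P_q$ were empty or
$q\preceq P_q$ had a refuting weighting, then large weights on the
variables outside $q$ would refute $q\preceq P$. An inequality with a
pivot is refuted by weight one on the pivot and zero elsewhere.

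Now let $\mathcal W\subseteq\II_2$ fail $G_1$. Then $y^2\preceq x$ fails,
since it implies $xy^2\preceq y^2\preceq x^2y^2$. By the proof of (i),
$P_q\neq\varnothing$ and $q\preceq P_q$ holds in $\mathcal W$. If it had a
pivot $x$, substituting $y$ for the other variables and multiplying by
$y^2$ would give $xy^2\preceq x^2y^2$, which is $G_1$.
\end{proof}

We also note that $\II_2$ satisfies
\begin{equation}\label{eq:squares}
 xy\preceq(x+y)^2=(x+y)^3\preceq x^2+y^2.
\end{equation}

\subsection{The semiring of a frame}
Order $\N^n$ coordinatewise and put $\delta=(1,\ldots,1)$. A vector is
\emph{positive} if it has no zero entry.

\begin{definition}
A \emph{frame} is a possibly empty set $F\subseteq\{0,1,2\}^n$ such that
each member has an entry $0$, distinct members have no zero coordinate
in common, and $f+g$ has an entry at least $3$ for all $f,g\in F$
(including $f=g$). Put
\[
 K_F=\{v\in\N^n: v\text{ is positive and }v\neq\delta,
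       \text{ or }v\geq f\text{ for some }f\in F\}.
\]
\end{definition}

The set $K_F$ is upward closed, and membership is unaffected by capping
entries at $2$. Each of its members has an entry at least $2$, so $\delta$
is the only positive vector outside it. The disjointness of zeros gives
the following property.
\begin{equation}\label{eq:zero}
 \text{All $v\in K_F$ vanishing at a given coordinate lie above the same
 $f\in F$.}
\end{equation}

The nonempty finite subsets of $\N^n\setminus\{0\}$ form a commutative
ai-semiring with sum $X\cup Y$ and product
$XY=\{a+b:a\in X,\ b\in Y\}$. Set
\[
 X^\perp=\{w\in\N^n:w+X\subseteq K_F\}.
\]
Since $(X\cup Y)^\perp=X^\perp\cap Y^\perp$ and
$(XY)^\perp=\{w:w+Y\subseteq X^\perp\}$, the relation $X^\perp=Y^\perp$ is
a congruence. Let $T_F$ be the quotient, and write $[X]$ for the class of
$X$ and $[a]$ for that of $\{a\}$. Then $[X]\preceq[Y]$ means
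$Y^\perp\subseteq X^\perp$. Upward closure of $K_F$ gives $T_F\in\II$.
Since only capped entries matter, $T_F$ is finite and can be computed
from $F$.

A \emph{witness} for $q\preceq P$ consists of a vector $w\in\N^n$ and a
nonzero vector $a_x\in\N^n$ for each variable, such that the vectors
$v(p)=w+\sum_xp_xa_x$ satisfy
\[
 v(p)\in K_F\quad(p\in P),\qquad v(q)\notin K_F.
\]

\begin{lemma}[Witness criterion]\label{lem:witness}
We have $T_F\in\II_2$. An inequality fails in $T_F$ if and only if it has
a witness.
\end{lemma}
\begin{proof}
We claim that if $u=w+2a$ and $u'=w+2b$ lie in $K_F$, then so does their
midpoint $v=w+a+b$. If $v$ has a zero, then $u$ and $u'$ share it, and the
claim follows from \eqref{eq:zero}. If $v=\delta$, then each of $u,u'$
vanishes where the other has an entry at least $2$. Hence $u\geq f$ and
$u'\geq g$ for some $f,g\in F$, and $f+g\leq2\delta$, which is impossible
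in a frame. Every other $v$ lies in $K_F$.

The claim says that $[X]^2=\sum_{a\in X}[a]^2$. Capping gives
$[a]^2=[a]^3\preceq[X]^3$, so $[X]^2=[X]^3$. Consequently
$[X]^k=\sum_{a\in X}[a]^k$ for all $k\geq1$. The value of a monomial at an
assignment $x\mapsto[X_x]$ is therefore the sum of its values at the
assignments $x\mapsto[a_x]$ with $a_x\in X_x$. So an inequality fails if
and only if it fails at an assignment $x\mapsto[a_x]$. By the description
of $\preceq$, it fails there exactly when some $w$ completes the $a_x$ to
a witness.
\end{proof}

\begin{lemma}[Blocks]\label{lem:blocks}
Let $q\preceq P$ be reduced, or let it be tight and $F=\varnothing$.
Every witness has $v(q)=\delta$. Thus, if there is a witness, $q$ is
squarefree and the $a_x$ are the indicator vectors of pairwise disjoint
nonempty sets $D_x$. The vector $v(p)$ equals $p_x$ on $D_x$ and $1$
outside these sets.
\end{lemma}
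\begin{proof}
By tightness, every zero of $v(q)$ is a zero of every $v(p)$. Suppose that
$v(q)$ has a zero. By \eqref{eq:zero}, some $f\in F$ lies below all the
$v(p)$; in particular $F\neq\varnothing$. As $v(q)\notin K_F$, there is a
coordinate $j$ with $v(q)_j<f_j\leq v(p)_j$ for all $p\in P$. Here
$v(q)_j\neq0$, so $v(q)_j=1$ and all $v(p)_j\geq2$. If $w_j=1$, then all
$a_x$ vanish at $j$ and $v(p)_j=1$. Hence the entry $1$ comes from a single
$a_x$, with $q_x=1$ and $p_x=v(p)_j\geq2$ for all $p$. Then $x$ is a pivot,
a contradiction. So $v(q)$ is positive, and equals $\delta$. The remaining
assertions follow since the $a_x$ are nonzero.
\end{proof}

We call the sets $D_x$ the \emph{blocks} of the witness; they determine
it. Call a frame $F$ \emph{heavy} if some positive $\mu\in\N^n$ satisfies
$\mu\cdot f>\mu\cdot\delta$ for all $f\in F$. In that case
$\mu\cdot v>\mu\cdot\delta$ for all $v\in K_F$.

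\begin{lemma}[Transfer from $A$]\label{lem:heavy}
Suppose that $q\preceq P$ holds in $A$ and every subset of $F$ with at
most $|P|$ members is heavy. Then $q\preceq P$ holds in $T_F$. If $F$ is
heavy, then $T_F\in\mathcal L_2$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:reduction}(ii) we may assume that $q\preceq P$ is
reduced. A witness would have $v(q)=\delta$, and all the $v(p)$ would lie
in $K_{F'}$ for some $F'\subseteq F$ with $|F'|\leq|P|$. Take $\mu$ showing
that $F'$ is heavy. Then $\mu\cdot v(p)>\mu\cdot v(q)$ for all $p\in P$.
Subtracting $\mu\cdot w$ shows that $\lambda(x)=\mu\cdot a_x$ refutes
$q\preceq P$, a contradiction.

If $F$ is heavy, it follows that
$T_F\in\mathcal V\cap\II_2=\mathcal U_2$. Within $\II$, the identity $G_2$
is equivalent to $z^2xy\preceq z^2x^2y+z^2xy^2$. This is reduced and its
left side is not squarefree, so it has no witness.
\end{proof}

\section{Hereditarily finitely based subvarieties}\label{sec:hereditary}

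\subsection{Finite members}

\begin{theorem}\label{thm:finite}
Let $S\in\II$ be finite and put $k=|S|+1$. Then $S$ satisfies $R_k$. The
variety $\V(S)$ has finitely many subvarieties, all finitely based.
\end{theorem}
\begin{proof}
For $s_1,\ldots,s_k\in S$, the products $\pi_i=s_1\cdots s_i$ form a
descending sequence, so $\pi_{i-1}=\pi_i$ for some $i\geq2$. Then
$\pi_is_i=\pi_{i-1}s_i=\pi_i$, and hence $\pi_ks_i=\pi_k$. This proves
$R_k$.

Put $\mathcal T=\II\cap\Mod(R_k)$. Identifying the variables of $R_k$ gives
$\mathcal T\subseteq\II_k$. By local finiteness there are only finitely
many identities in $k$ given variables, up to equivalence in $\mathcal T$.
Since $\mathcal T$ is finitely based, Lemma~\ref{lem:reduction}(i) leaves
us to show that each tight inequality $q\preceq P$ is equivalent in
$\mathcal T$ to inequalities in at most $k$ variables.

Call a variable of $q$ \emph{low} if its exponent is less than $k$. If $q$
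has at least $k$ low variables, $R_k$ writes it as a sum of monomials
$qx$ with $x$ low. This process terminates, since it raises low exponents.
So we may assume that $q$ has fewer than $k$ low variables. If it has no
others, we are done. Otherwise let $y_1,\ldots,y_l$ be the others and put
$e=(y_1\cdots y_l)^k$. As $qe=q$ and $Pe\preceq P$, our inequality is
equivalent to $qe\preceq Pe$. Since $y_ie=e$, we may erase the $y_i$ from
$q$ and $P$ here, so that they occur only in $e$. Replacing $e$ by $y^k$,
with $y$ a new variable, now gives an equivalent inequality: substitute
$y$ for every $y_i$ in one direction, and $y_1\cdots y_l$ for $y$ in the
other. It has at most $k$ variables.
\end{proof}

\subsection{The auxiliary variety}
When a squarefree monomial $q=x_1\cdots x_r$ with $r\geq2$ is understood,
we write $c_i=\prod_{j\neq i}x_j^2$.

\begin{theorem}\label{thm:G}
We have $\mathcal G=\II_2\cap\Mod(G_1)$, and this variety is hereditarily
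finitely based.
\end{theorem}
\begin{proof}
Put $\mathcal G'=\II_2\cap\Mod(G_1)$. In $\mathcal G'$, a monomial that is
not squarefree equals the square of the product of its variables. Hence a
tight inequality $q\preceq P$ holds in $\mathcal G'$ by divisibility if
$q$ is not squarefree, or if some summand of $P$ is squarefree. In the
remaining case write $q=x_1\cdots x_r$, and let $O$ be the set of variables
of $q$ omitted by at least one summand.

If $O$ contains distinct variables $x_i,x_j$, then $c_i+c_j\preceq P$.
Multiplying $x_ix_j\preceq x_j^2+x_i^2$ by the other variables and using
$G_1$ gives $q\preceq c_i+c_j$. So the inequality again holds in
$\mathcal G'$.

If $|O|\leq1$, give weight one to the variable in $O$, if any, and weight
two to the others. This refutes $q\preceq P$: every summand repeats a
variable, and one that omits a variable loses one and gains at least two.
Moreover, up to renaming, the inequality is equivalent in $\mathcal G'$ to
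\[
 J_r:\ q\preceq q^2\qquad\text{or}\qquad J'_r:\ q\preceq c_1\quad(r\geq2).
\]

Thus every tight inequality of $A$ holds in $\mathcal G'$, and
Lemma~\ref{lem:reduction}(ii) gives $\mathcal G'=\mathcal G$. Substituting
$x_rx_{r+1}$ for $x_r$ turns $J_r$ into $J_{r+1}$ and $J'_r$ into
$J'_{r+1}$. By Lemma~\ref{lem:reduction}(i), any subvariety is therefore
defined within the finitely based variety $\mathcal G'$ by at most one
$J_r$, at most one $J'_s$, and possibly $y^2\preceq x$.
\end{proof}

Let $E_n$ be the semiring of the empty frame in dimension $n\geq1$.

\begin{proposition}\label{prop:empty}
The algebra $E_n$ lies in $\mathcal G$, and it satisfies $R_k$ if and only
if $k>n$. Hence $\mathcal G$ has infinitely many subvarieties, satisfies no
$R_k$, and is contained in no $\V(A_n)$ or $\V(B_n)$.
\end{proposition}
\begin{proof}
The empty frame is heavy, so $E_n\in\mathcal U_2$. By
Lemma~\ref{lem:blocks}, $xy^2\preceq x^2y^2$ has no witness, and a witness
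for $x_1\cdots x_k\preceq\sum_i(x_1\cdots x_k)x_i$ requires $k$ disjoint
nonempty blocks. Conversely, any $k$ such blocks give a witness, since each
$v(p)$ is then positive with an entry $2$. The varieties $\V(E_n)$ are thus
distinct. The last assertion follows from Theorem~\ref{thm:finite}.
\end{proof}

\section{Reduced products and nonfinite bases}\label{sec:products}

\subsection{Three families of frames}
Let $n\geq3$ and read coordinates modulo $n$. Put
\[
 N^1(i)=\{i-1\},\qquad N^2(i)=\{i-1,i+1\},\qquad N^3(i)=\{j:j\neq i\}.
\]
For $t\in\{1,2,3\}$, let $f_i$ be the vector equal to $0$ at $i$, to $2$ on
$N^t(i)$ and to $1$ elsewhere, and put $F^t_n=\{f_1,\ldots,f_n\}$. This is a
frame: given $i,j$, we may assume by symmetry that $j\neq i-1$, and then
$f_i+f_j$ is at least $3$ at $i-1$. Write $K^t_n$ and $T^t_n$ for its set
and its semiring. Apart from the positive vectors other than $\delta$, the
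set $K^t_n$ consists of the vectors with a single zero, at $i$ say, and
entries at least $2$ on $N^t(i)$. In particular
\begin{equation}\label{eq:nested}
 K^3_n\subseteq K^2_n\subseteq K^1_n.
\end{equation}

Let $M^t$ be the quotient of $\prod_{n\geq3}T^t_n$ that identifies sequences
differing in finitely many places, and define
\[
 \mathcal W_\infty=\V(M^1),\qquad\mathcal Y=\V(M^2),\qquad
 \mathcal Z=\V(M^3).
\]
An identity holds in $M^t$ if and only if it holds in $T^t_n$ for all large
$n$, because failing assignments in infinitely many factors combine to one
in $M^t$.

\begin{lemma}\label{lem:members}
The frames $F^2_n$ and $F^3_n$ and all proper subsets of $F^1_n$ are heavy.
Consequently $T^2_n,T^3_n\in\mathcal L_2$ and
$\mathcal W_\infty\subseteq\mathcal L_2$.
\end{lemma}
\begin{proof}
For $F^2_n$ and $F^3_n$ take $\mu=\delta$. After a rotation, a proper subset
of $F^1_n$ misses $f_1$. Then $\mu=(n,n-1,\ldots,1)$ gives
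$\mu\cdot f_i-\mu\cdot\delta=\mu_{i-1}-\mu_i=1$ for $2\leq i\leq n$.
By Lemma~\ref{lem:heavy}, $T^2_n,T^3_n\in\mathcal L_2$, and an inequality
$q\preceq P$ of $A$ holds in $T^1_n$ as soon as $n>|P|$. Finally, $T^1_n$
satisfies $x^2=x^3$ and $G_2$ by Lemmas~\ref{lem:witness}
and~\ref{lem:blocks}.
\end{proof}

\begin{remark}\label{rem:same}
The algebras $T^1_n,T^2_n,T^3_n$ are isomorphic to those called
$\mathcal Q_n,S_n,\mathcal R_n$ in \cite{ZG}, so our three varieties are the
ones considered there. This comparison is needed only to match the
definitions. Write $K=K^t_n$. The construction in \cite{ZG} first forms an
algebra of closed subsets of $\{0,1,2\}^n\setminus\{0\}$, under closure of
union and of capped product. The part of $K$ in this cube is closed, and
each point of the closure $\overline X$ lies above a convex combination of
points of $X$. Closed sets are then identified when they pass the same tests
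$X\subseteq K$ and $XR\subseteq K$, that is, when they have the same
$X^\perp$.

It suffices to check that $\overline X^{\perp}=X^\perp$, for then
$X\mapsto[X]$ is a homomorphism onto $T^t_n$ with this kernel. If $F$ is
heavy, an integer vector above a convex combination of points of $K_F$
lies in $K_F$: the form $\mu$ excludes $\delta$, and \eqref{eq:zero} applies
if the vector has a zero. Applied to $w+X$ with $w\in X^\perp$, this settles
$t=2,3$. For $t=1$ and $w_i>0$, use the heavy frame
$F^1_n\setminus\{f_i\}$ instead. For $w=0$, use the closedness of $K$.
\end{remark}

\subsection{Independent identities}
Let $\eta^t_m$ be the inequality $x_1\cdots x_m\preceq P$ whose summands
have the members of $F^t_m$ as exponent vectors. It is reduced, since each
variable is omitted by a summand.

\begin{lemma}\label{lem:independent}
The inequality $\eta^t_n$ fails in $T^t_n$. If $m,n\geq3$ are distinct,
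then $\eta^s_m$ holds in $T^t_n$ for all $s,t\in\{1,2,3\}$.
\end{lemma}
\begin{proof}
The blocks $D_{x_i}=\{i\}$ give a witness for the first assertion. Now take
any witness for $\eta^s_m$ in $T^t_n$. For the summand $p$ omitting $x_i$,
the vector $v(p)\in K^t_n$ vanishes on $D_{x_i}$. So $D_{x_i}$ is a
singleton $\{j\}$ and $v(p)_{j-1}\geq2$, which puts $j-1$ in a block. The
union of the blocks thus has $m$ elements and is closed under
$j\mapsto j-1$. Hence $m=n$.
\end{proof}

\begin{theorem}\label{thm:nfb}
The varieties $\mathcal Y$ and $\mathcal Z$ and all varieties in
$[\mathcal W_\infty,\mathcal V]$ are nonfinitely based.
\end{theorem}
\begin{proof}
Each of these varieties contains some $M^t$ and satisfies $\eta^t_n$ for
every $n$. For $\mathcal Y$ and $\mathcal Z$ this is
Lemma~\ref{lem:independent}. For $t=1$, the vectors of $F^1_n$ have average
$\delta$, so no weighting refutes $\eta^1_n$ and it holds in $\mathcal V$.
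A finite basis of the variety would hold in $M^t$, hence in $T^t_n$ for
some $n$. But $T^t_n$ fails $\eta^t_n$.
\end{proof}

\subsection{Comparison and decidability}
Each $T^t_n$ fails $G_1$. Indeed, take $w=0$, $a_x=(0,\ldots,0,1)$ and
$a_y=(0,1,\ldots,1,0)$; then
\[
 v(xy^2)=(0,2,\ldots,2,1)\notin K^t_n,\qquad
 v(x^2y^2)=(0,2,\ldots,2)\in K^t_n.
\]
By Lemma~\ref{lem:reduction}(ii), the identities of $T^t_n$ and of $M^t$
are therefore determined by their reduced inequalities. We shall use the
reduced inequalities
\[
 \rho:\quad xyz\preceq x^2z+xy^2,\qquad\qquad
 \sigma:\quad xyz\preceq x^2y+xy^2z^2.
\]

\begin{proposition}\label{prop:compare}
We have $\mathcal Z\subsetneq\mathcal Y\subsetneq\mathcal W_\infty$, and
$\mathcal Z$ satisfies $\sigma$.
\end{proposition}
\begin{proof}
A witness for a reduced inequality in $T^{t+1}_n$ has $v(q)=\delta$, so by
\eqref{eq:nested} it is also a witness in $T^t_n$. This gives both
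inclusions.

Singleton blocks $D_x=\{1\}$, $D_y=\{2\}$, $D_z=\{3\}$ give a witness for
$\rho$ in every $T^1_n$. In $T^2_n$, the blocks $D_y$ and $D_z$ would be
singletons, with both neighbors of $D_z$ in $D_y$. This is impossible, so
$\rho$ holds in $\mathcal Y$ and fails in $\mathcal W_\infty$.

The blocks $D_x=\{1,3\}$, $D_z=\{2\}$, $D_y=\{4\}$ give a witness for
$\sigma$ in $T^2_n$ for $n\geq4$. For any blocks, $v(x^2y)$ has both an
entry $0$ and an entry $1$, and so lies outside $K^3_n$. Thus $\sigma$ holds
in $\mathcal Z$ and fails in $\mathcal Y$.
\end{proof}

\begin{theorem}\label{thm:decidable}
An identity in at most $r$ variables holds in $M^t$ if and only if it holds
in $T^t_{3r+1}$. Hence $\mathcal W_\infty$, $\mathcal Y$ and $\mathcal Z$
have decidable equational theories.
\end{theorem}
\begin{proof}
It suffices to show that a witness for a reduced inequality in at most $r$
variables, in dimension $n>3r$, yields witnesses in dimensions $n-1$ and
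$n+1$. Mark one coordinate in each block. Each $v(p)$ with $p\in P$ has an
entry at least $2$ at a marked coordinate. Its zero, if it has one, forms a
whole block and is therefore marked.

Since $n>3r$, some coordinate is neither marked nor cyclically adjacent to
a marked one. Delete it from all the vectors, or insert a copy next to it.
The blocks stay nonempty and $v(q)$ stays all ones. Each $v(p)$ keeps an
entry at least $2$, and keeps its zero, if any, with both neighbors. It
acquires no further zero and no new value. So it still lies in the set
$K^t_{n\pm1}$.
\end{proof}

\section{Strict descents and subvariety intervals}\label{sec:descents}

\begin{theorem}\label{thm:interval}
We have $\mathcal W_\infty\subsetneq\mathcal W_*\subseteq\mathcal L_4$, and
the interval $[\mathcal W_\infty,\mathcal W_*]$ has at least $2^{\aleph_0}$
members.
\end{theorem}
\begin{proof}
Both $\alpha$ and $\beta$ are safe, so $\mathcal W_*\subseteq\mathcal L_4$.
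A safe inequality is reduced. It has no witness in $T^t_n$, since a summand
omitting two variables would give a vector with two zeros. By
Lemma~\ref{lem:members}, $\mathcal W_*$ therefore contains $M^1$ and every
$T^2_n$. For $I\subseteq\{3,4,\ldots\}$, consider the variety generated by
$M^1$ and the $T^2_n$ with $n\in I$. By Lemma~\ref{lem:independent}, it
satisfies $\eta^2_m$ exactly when $m\notin I$. These varieties are thus
distinct members of the interval.
\end{proof}

\begin{theorem}\label{thm:chain}
We have $\mathcal L_4\subsetneq\mathcal L_3\subsetneq\mathcal L_2
\subsetneq\mathcal U_2$.
\end{theorem}
\begin{proof}
Put $f=(2,2,2,0,0)$ and $g=(1,0,0,2,2)$. The frames $\{f\}$ and $\{f,g\}$
are heavy, with $\mu=(3,1,1,2,2)$, so their semirings lie in
$\mathcal L_2$. The blocks $D_{x_i}=\{i\}$ give a witness for $\alpha$ in
$T_{\{f,g\}}$ and for $\beta$ in $T_{\{f\}}$. However, $T_{\{f\}}$ satisfies
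$\alpha$. Each of $x_2,\ldots,x_5$ is omitted by a summand of $\alpha$, so a
witness would have four disjoint blocks inside the zero set $\{4,5\}$ of
$f$. This proves that the first two inclusions are strict.

For the third, adjoin to $E_2$ a new element $\mathbf1$ that is a
multiplicative identity and is greatest for $\preceq$. Since $xy\preceq x$
holds in $E_2$, the result $E$ is a member of $\II_2$. Let $q\preceq P$ hold
in $A$, take an assignment in $E$, and erase the variables sent to
$\mathbf1$. If a summand of $P$ is erased entirely, then $P$ has the
greatest value. Otherwise, giving weight zero to the erased variables shows
that $q$ is not erased entirely and that the remaining inequality holds in
$A$, hence in $E_2$. Thus $E\in\mathcal U_2$. At $z=\mathbf1$ the identity
$G_2$ becomes $R_2$, which fails in $E_2$. So $E\notin\mathcal L_2$.
\end{proof}

\section{A basis for the limit variety}\label{sec:limit}
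Let $\mathcal B$ be the finitely based variety
$\II_2\cap\Mod(G_2,\sigma)$. For $q=x_1\cdots x_r$, let $h_i$ be the
monomial with exponent one at $x_i$ and two at the other variables of $q$.
If $p$ has the same variables as $q$ and is not squarefree, then
$\mathcal B$ satisfies
\begin{equation}\label{eq:expand}
 p=q^2+\sum_{i:\ p_{x_i}=1}h_i,
\end{equation}
where an empty sum is omitted. This is clear if at most one exponent of $p$
equals one. Otherwise apply $G_2$, with $x,y$ two variables of exponent one
and $z$ a repeated variable, and use induction on the number of exponents
equal to one. For $r\geq2$ and $0\leq m\leq r$, consider
\[
 \kappa_{r,m}:\quad
 x_1\cdots x_r\preceq c_1+\cdots+c_m+h_1+\cdots+h_r.
\]

\begin{lemma}[Canonical inequalities]\label{lem:canonical}
A reduced inequality either holds in $\mathcal B$ or is equivalent in
$\mathcal B$ to some $\kappa_{r,m}$. If $m<r$, then in $\mathcal B$ the
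inequality $\kappa_{r,m}$ implies every $\kappa_{r',m'}$ with $r'\geq r$ and
$m'\geq m$.
\end{lemma}
\begin{proof}
Let $u\preceq P$ be reduced, and let $q=x_1\cdots x_r$ be the product of the
variables of $u$. Tightness gives $q^2\preceq P$. If $u_{x_i}=1$, then
$h_i\preceq P$, because $x_i$ is not a pivot. So if $u$ is not squarefree,
the inequality follows from \eqref{eq:expand}. We may therefore assume that
$u=q$, and then $h_1+\cdots+h_r\preceq P$. We may also assume that no
summand of $P$ is squarefree, since such a summand would divide $q$. As
there is no pivot, this forces $r\geq2$.

Suppose that a summand $p$ omits a variable $z$ of $q$ and has exponent at
most one at another variable $y$ of $q$. Let $x$ be the product of the
remaining variables; there is at least one, as $p$ is not squarefree. Then
$x^2y\preceq p$, and $xy^2z^2\preceq P$ by \eqref{eq:expand}. Hence
$\sigma$ gives $q=xyz\preceq P$.

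Otherwise each summand either equals some $c_i$, or contains all the
variables and lies below $h_1+\cdots+h_r$ by \eqref{eq:expand}. After
renaming, $P$ then equals the right side of some $\kappa_{r,m}$.

For the second assertion, substitute $x_rx_{r+1}$ for $x_r$ in
$\kappa_{r,m}$. The monomials $c_i$ and $h_i$ with $i<r$ become their
counterparts in $r+1$ variables, and $h_r$ becomes $h_r+h_{r+1}$ by $G_2$.
Since $m<r$, the result is $\kappa_{r+1,m}$. Iterate this up to $r'$, and
then add the summands $c_{m+1},\ldots,c_{m'}$.
\end{proof}

\begin{theorem}\label{thm:limit}
The variety $\mathcal Z$ is a limit variety. It is defined within $\II_2$ by
$G_2$, $\sigma$ and the inequalities
$\eta^3_n:x_1\cdots x_n\preceq c_1+\cdots+c_n$ for $n\geq3$.
\end{theorem}
\begin{proof}
Let $\mathcal Z'$ be the subvariety of $\II_2$ defined by these identities.
It contains $\mathcal Z$, by Lemmas~\ref{lem:members}
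and~\ref{lem:independent} and Proposition~\ref{prop:compare}. We show that
every proper subvariety $\mathcal W$ of $\mathcal Z'$ is finitely based.
Since $\mathcal Z$ is not finitely based, this gives
$\mathcal Z=\mathcal Z'$ and proves the theorem.

If $\mathcal W$ satisfies $G_1$, use Theorem~\ref{thm:G}. Otherwise, by
Lemmas~\ref{lem:reduction}(ii) and~\ref{lem:canonical}, $\mathcal W$ is
defined within $\mathcal B$ by the set $\Sigma$ of those $\kappa_{r,m}$ that
it satisfies. Every $\kappa_{r,r}$ holds in $\mathcal Z'$, by $\eta^3_r$ or,
for $r=2$, by \eqref{eq:squares}. As $\mathcal W\neq\mathcal Z'$, the set
$\Sigma$ contains some $\kappa_{r,m}$ with $m<r$. Choose one with $m$ least.

Let $\kappa_{r',m'}\in\Sigma$ with $r'\geq r$. Then $m'\geq m$, by minimality
if $m'<r'$ and trivially if $m'=r'$. So $\kappa_{r',m'}$ follows from
$\kappa_{r,m}$. Hence $\mathcal W$ is defined by the finite basis of
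$\mathcal B$, by $\kappa_{r,m}$, and by the finitely many members of
$\Sigma$ in fewer than $r$ variables.
\end{proof}

\section{Proof of the main theorem}\label{sec:conclusion}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) and the joins in (ii) are given by Theorem~\ref{thm:proper}. The
rest of (ii) follows from Theorem~\ref{thm:finite} and
Proposition~\ref{prop:empty}. Part (vi) follows from Theorem~\ref{thm:G}
and Proposition~\ref{prop:empty}.

Proposition~\ref{prop:compare} and Theorems~\ref{thm:interval},
\ref{thm:chain} and~\ref{thm:proper} give, for $m\geq2$,
\[
 \mathcal Z\subsetneq\mathcal Y\subsetneq\mathcal W_\infty
 \subsetneq\mathcal W_*\subseteq\mathcal L_4\subsetneq\mathcal L_3
 \subsetneq\mathcal L_2\subsetneq\mathcal U_2\subseteq\mathcal U_m
 \subsetneq\mathcal V.
\]
All these varieties are nonfinitely based by Theorem~\ref{thm:nfb}, so only
$\mathcal Z$ can be a limit variety. It is one by Theorem~\ref{thm:limit}.
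The variety $\mathcal U_1\subseteq\mathcal G$ is finitely based. Local
finiteness follows from (i), and decidability is
Theorem~\ref{thm:decidable}. A limit subvariety of $\mathcal V$ is proper,
so it is locally finite and lies in some $\mathcal U_m$, where we may take
$m\geq2$. Finitely many finite algebras generate the same variety as their
product, so by Theorem~\ref{thm:finite} they cannot generate it. This proves
(iii) and (iv).

The lower bounds in (v) and the nonfinite basis assertion follow from
Theorems~\ref{thm:interval} and~\ref{thm:nfb}. The upper bounds hold because
a variety is determined by a subset of a countable set of identities.
\end{proof}

\end{document}
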